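\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Geo}{Geo}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{The epidemic threshold of metapopulations\\ on Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stochastic metapopulation model describes an infection with recovery that is carried by a Poisson system of independent random walks. We prove that on a supercritical Galton--Watson tree it has an extinction phase if and only if the offspring distribution has an exponential moment. This differs from both criteria predicted by mean-field theory. When the offspring tail is exponential but not lighter, the critical density is of logarithmic order in the recovery rate. We also obtain an extinction phase on every nonamenable graph of bounded degree.
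\end{abstract}

\section{Introduction}
Metapopulation models are a standard description of an epidemic in a population that travels between locations. The locations are the vertices of a locally finite graph. Each individual, or \emph{particle}, jumps at rate $1$ to a uniformly chosen neighbouring vertex, and is either healthy or infected. If a vertex holds $s$ healthy and $i$ infected particles, then apart from the jumps its state changes according to
\begin{align}
\begin{split}
(s,i)\to(s+1,i-1)\quad&\text{at rate } \mu i,\\
(s,i)\to(s-1,i+1)\quad&\text{at rate } \beta s i.
\end{split}\label{eq:rates}
\end{align}
Here $\mu>0$ is the recovery rate and $\beta>0$ the infection rate. In equilibrium the number of particles at a vertex $x$ is Poisson with mean $\rho\deg(x)$, and we call $\rho$ the \emph{density}. The basic question is whether there is an epidemic threshold, that is, whether the infection is certain to die out for some positive values of the parameters.

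On $\Z^d$, Kesten and Sidoravicius \cite{KS} proved by a multi-scale analysis that there is a phase transition in the recovery rate at every density, for the version of the model in which transmission occurs at jump times. Further survival results were obtained by Baldasso and Stauffer \cite{BS} on $\Z^d$, by Gracar and Stauffer \cite{GS} for random conductances, and by Drewitz, Gallo and Gracar \cite{DGG} on fractal graphs. For Brownian particles, and an account of recent work on the transition in the density, see Gracar \cite{Gra}. In all these settings the mean number of particles per location is bounded.

On heterogeneous networks the particles accumulate at vertices of large degree, and two conflicting predictions have been made. Colizza, Pastor-Satorras and Vespignani \cite{CPV} studied a discrete-time version of \eqref{eq:rates} on random networks with a prescribed degree distribution. Their mean-field calculation gives a critical number of particles per vertex equal to
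\begin{equation}\label{eq:hmf}
\frac{\langle k\rangle^2}{\langle k^2\rangle}\,\frac{\mu}{\beta},
\end{equation}
where $\langle k\rangle$ and $\langle k^2\rangle$ are the first two moments of the degree. This predicts a threshold exactly when the degree has a finite second moment. On the other hand, in the deterministic rate equations associated with \eqref{eq:rates} the healthy state is unstable as soon as $\beta\rho\deg(x)>\mu+1$ for a single vertex $x$; see Salda\~na \cite{Sal}, Masuda \cite{Mas} and Takaguchi and Lambiotte \cite{TL}. This predicts a threshold only when the degrees are bounded. To our knowledge, the stochastic model has not been analysed rigorously on such networks.

For the contact process, whose individuals do not move, the corresponding question is settled. After work of Pemantle \cite{Pem} and Berger et al.\ \cite{BBCS} on the role of stars, Chatterjee and Durrett \cite{CD} disproved the mean-field prediction for power-law random graphs. On Galton--Watson trees, which describe the local structure of these graphs, Huang and Durrett \cite{HD} showed that there is no threshold without an exponential moment, and Bhamidi, Nam, Nguyen and Sly \cite{BNNS} proved the converse. The proof of the converse uses that the process in a subtree starts afresh whenever the subtree is healthy. This fails for moving particles, because a particle that has recovered remains in the system and can carry the infection again.

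In this paper we settle the question for the metapopulation model on Galton--Watson trees. In Section~\ref{sec:critical} we show that a threshold exists if and only if the offspring distribution has an exponential moment, and we bound the critical density from both sides; see Theorem~\ref{thm:main}. The main new step is a stochastic domination of the space-time occupation numbers of the particles by \emph{independent} random variables. It requires only a Hardy inequality on the graph and takes the place of a multi-scale analysis. In Section~\ref{sec:nonamenable} we apply it to nonamenable graphs of bounded degree; see Theorem~\ref{thm:nonamenable}.

\subsection{Framework}
Let $G$ be an infinite, connected, locally finite graph with root $o$. We write $\pi(x)$ for the degree of $x$ and $\pi(A)=\sum_{x\in A}\pi(x)$. For a finitely supported function $f$ on the vertices, let
\[
\cE(f)=\sum_{\{x,y\}\text{ edge}}(f(x)-f(y))^2 .
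\]
Let $P_x$ be the law of a path indexed by $\R$ whose forward and backward parts are independent rate-one simple random walks started at $x$. By reversibility, the measure $\nu=\sum_x\pi(x)P_x$ is invariant under time shifts. The particles are the points of a Poisson process with intensity $\rho\nu$. They are healthy at time $0$, and we add one infected particle which starts at $o$ and moves independently.

The infection \emph{dies out} if almost surely all particles are healthy at some finite time, and otherwise it \emph{survives}. It \emph{survives locally} if, with positive probability, some vertex holds an infected particle at arbitrarily large times. The \emph{critical density} is
\[
\rho_c(\beta,\mu)=\inf\{\rho>0:\text{the infection survives}\}.
\]
On a random graph these notions refer to a fixed realisation of the graph.

\subsection{The infection and its graphical representation}\label{sec:graphical}
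Give each particle a Poisson process of \emph{recovery marks} of rate $\mu$, and each ordered pair $(a,a')$ of distinct particles a Poisson process of rate $\beta$, all independent. A point of the latter process is an \emph{arrow} from $a$ to $a'$ if the two particles are at the same vertex at that time. An \emph{infection path} assigns a particle to each time in an interval, such that it changes particle only finitely often, does so only along arrows, and meets no recovery mark. Its \emph{location} is the position of its current particle. A particle is infected at time $t$ if an infection path on $[0,t]$ leads to it from the initially infected particle. In particular, survival is monotone in $\rho$.

For the extinction proofs we generate the arrows in a different way. Each particle carries a sequence of independent Poisson \emph{clocks} of rate $\beta$. When its $j$-th clock rings, it sends an arrow to the $j$-th other particle at its vertex, if there is one, according to a fixed enumeration of the particles. Given the trajectories, the arrows have the same law as before. The particles together with their marks and clocks now form a Poisson process, whose intensity we again denote by $\rho\nu$.

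The law of the system with the additional particle is absolutely continuous with respect to that of the Poisson system, the density being proportional to the number of particles at $o$ at time $0$. To prove extinction it is therefore enough to show that, in the Poisson system, the infection paths located at $o$ at time $0$ almost surely have bounded duration.

\section{The critical density}\label{sec:critical}
Let $D$ be a nonnegative integer-valued random variable with $p_k=\P(D=k)$ and $\E D\in(1,\infty]$. Let $T$ be the Galton--Watson tree with this offspring distribution, conditioned to be infinite. Leaves are allowed. We set
\[
b=\sup\{t\ge0:\E e^{tD}<\infty\}=\liminf_{k\to\infty}\tfrac1k\log\tfrac1{p_k}\in[0,\infty].
\]

\begin{theorem}\label{thm:main}
There are constants $c,C>0$, depending only on the offspring distribution, such that the following holds for almost every $T$.
\begin{enumerate}[(a)]
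\item For all $\beta,\mu>0$ we have $\rho_c(\beta,\mu)<\infty$, and the infection survives locally whenever $\rho>Cb\log(2+\mu)$.
\item If $b>0$, then for every $\beta>0$ there is $\mu_0$ such that $\rho_c(\beta,\mu)\ge c\log\mu$ for all $\mu\ge\mu_0$.
\end{enumerate}
In particular, if $D$ has no exponential moment, then the infection survives locally for all $\rho,\beta,\mu>0$. If $D$ has an exponential moment, then for all $\rho,\beta>0$ it dies out when $\mu$ is large enough.
\end{theorem}

Thus neither prediction from the introduction holds on these trees. A power-law offspring distribution has no threshold, however many moments are finite. The Poisson distribution, which corresponds to the Erd\H os--R\'enyi graph, has a threshold although its support is unbounded. If $0<b<\infty$, as for the geometric distribution, then $\rho_c(\beta,\mu)$ is of order $\log\mu$ as $\mu\to\infty$, with constants that do not depend on $\beta$. In contrast, \eqref{eq:hmf} is linear in $\mu/\beta$.

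The logarithm comes from the following balance. A vertex of large degree $k$ holds of order $\rho k$ particles and keeps the infection for a time exponential in $\rho k$. Another such vertex can be found at a distance $r$ of order $\log(1/p_k)$. A particle travels there without recovering with a probability which is, on the logarithmic scale, of order $\mu^{-r}$.

\begin{remark}
Theorem~\ref{thm:main} characterises the offspring distributions that admit an extinction phase, but it does not describe the whole phase diagram. For $b>0$ we prove $\rho_c(\beta,\mu)>0$ only for large $\mu$, although we expect it for all $\mu>0$. We do not treat extinction times on finite random graphs.
\end{remark}

\subsection{Upper bound}
Part (a) of Theorem~\ref{thm:main} follows from the next result.

\begin{prop}\label{prop:survival}
There is a constant $C_0$, depending only on the offspring distribution, and for all $\beta,\mu>0$ there is $N_0$, such that for almost every $T$ the following holds. If some $k\ge2$ with $p_k>0$ satisfies
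\begin{equation}\label{eq:condition}
\rho k\ge N_0\qquad\text{and}\qquad \frac{\rho k}{500}+\log\rho-C_0\Big(1+\log\frac1{p_k}\Big)\log(2+\mu)\ge N_0,
\end{equation}
then the infection survives locally.
\end{prop}

Indeed, for fixed $k$ condition \eqref{eq:condition} holds when $\rho$ is large. If $\rho>500\,C_0b\log(2+\mu)$, it holds for large $k$ in a sequence along which $\frac1k\log\frac1{p_k}\to b$.

As for the contact process \cite{Pem,BBCS,CD,HD}, we use vertices of large degree as reservoirs. A \emph{$(k,r,K)$-tree of hubs} is a family of vertices of $T$, called hubs and indexed by the rooted binary tree, with the following properties. Every hub has exactly $k$ children. Its two successors are descendants at distance $r$ and are reached through different children. The inner vertices of these two paths have at most $K$ children each. We write $v^-$ for the predecessor of a hub $v$ other than the top hub.

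\begin{lemma}\label{lem:hubs}
There are constants $K$ and $C_1$ such that, for every $k\ge2$ with $p_k>0$, there is $r\le C_1(1+\log(1/p_k))$ for which $T$ almost surely contains a $(k,r,K)$-tree of hubs.
\end{lemma}

\begin{proof}
We work with the unconditioned tree. Choose $K$ with $m:=\E[D\1\{D\le K\}]>1$. Let $Z_j$ count the vertices in generation $j$ whose strict ancestors all have at most $K$ children. This is a Galton--Watson process with bounded offspring of mean $m$. So $Z_j/m^j$ is bounded in $L^2$, and the Paley--Zygmund inequality gives $c_0>0$ with $\P(Z_j\ge m^j/2)\ge c_0$ for all $j$. Set $\gamma=p_kc_0^2/4$ and $r=1+\lceil\log_m(2/\gamma)\rceil$.

Call a vertex $0$-good if it has $k$ children. Call it $(i+1)$-good if it has $k$ children and each of its first two children leads to an $i$-good descendant at distance $r$, along a path whose inner vertices have at most $K$ children. If the root is $i$-good with probability at least $\gamma$, then it is $(i+1)$-good with probability at least
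\[
p_k\big(c_0(1-(1-\gamma)^{1/\gamma})\big)^2\ge\gamma .
\]
These events decrease in $i$, so with probability at least $\gamma$ the root is $i$-good for all $i$. By local finiteness it is then the top of a tree of hubs. On the event of survival the generation sizes tend to infinity, so almost surely some vertex has this property.
\end{proof}

Fix such a tree of hubs. To obtain independence we give each hub its own particles, similarly to the decomposition of random interlacements on trees in \cite{Tei}. A particle has \emph{class $v$} if its two-sided trajectory visits $v$ and never visits $v^-$. For the top hub the second condition is void.

\begin{lemma}\label{lem:classes}
The classes are disjoint. A random walk started at a hub $v$ other than the top hub never visits $v^-$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
Label two distinct hubs $u,v$ such that $u$ is not a descendant of $v$. Every path from $v$ to $u$ passes through $v^-$, which proves the first claim. For the second, let $f(v^-)=1$, and let $f=2^{-j-1}$ at the hubs $j$ generations below $v$, for $j\ge0$. Extend $f$ linearly along the paths between these hubs, and constantly on the branches attached to the paths and hubs. Then $f$ is positive and harmonic on the component of $v$ in $T\setminus\{v^-\}$. By optional stopping, the walk hits $v^-$ with probability at most $f(v)=1/2$.
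\end{proof}

Set $h=1/(1+\mu)$ and call $[jh,(j+1)h]$ \emph{step $j$}. A particle \emph{rests} at $v$ in a step if it stays at $v$ and has no recovery mark during that step. For a particle at $v$ at the beginning of the step, this has probability $e^{-1}$. Let $S_j(v)$ be the set of particles of class $v$ that rest at $v$ in steps $j$ and $j+1$. Put
\[
n=\lfloor\rho k/120\rfloor,\qquad L=\lfloor e^{n/4}\rfloor,\qquad Q=L+r+2 .
\]
By Lemma~\ref{lem:classes}, $|S_j(v)|$ is Poisson with mean between $\rho k/30$ and $\rho k$, hence between $4n$ and $240n$ if $n\ge1$. We say that $(v,j)$ is \emph{lit} if at least $n$ particles of $S_j(v)$ are infected at the beginning of step $j+1$. Let $C_2=4e^3(K+1)$, and fix $C_0$ such that, for all $k$ and $\mu$,
\begin{equation}\label{eq:C0}
r\log(C_2/h)\le C_0(1+\log(1/p_k))\log(2+\mu).
\end{equation}

\begin{lemma}\label{lem:passage}
Let $\eta>0$ and assume \eqref{eq:condition} with $N_0=N_0(\beta,\mu,\eta)$ large enough. Let $s\ge1$ be an integer and let $u,u'$ be hubs, one of which is the predecessor of the other. Then there is an event $E_s(u,u')$ of probability at least $1-\eta$ on which
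\[
(u,sQ)\text{ is lit}\quad\Longrightarrow\quad(u',(s+1)Q)\text{ is lit}.
\]
It depends only on the particles of classes $u$ and $u'$, their marks and the arrows among them.
\end{lemma}

\begin{proof}
\emph{Persistence at a hub.} Let $A_j(v)$ be the event that $|S_j(v)|,|S_{j+1}(v)|\ge2n$ and that, for every $I\subset S_j(v)$ with $|I|=n$, at least $n$ particles of $S_{j+1}(v)$ belong to $I$ or receive an arrow from $I$ in step $j+1$. On $A_j(v)$, if $(v,j)$ is lit then so is $(v,j+1)$.

Condition on the trajectories and marks, and fix $I$ and $2n$ particles of $S_{j+1}(v)$. If the requirement fails for $I$, then $n$ of these particles lie outside $I$ and receive no arrow from $I$. This has probability at most $4^ne^{-\beta hn^2}$. The expected number of sets $I$ is at most $(240n)^n/n!\le(240e)^n$. Together with the Chernoff bound for the two Poisson variables, this gives for large $n$
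\begin{equation}\label{eq:persistence}
\P(A_j(v)^c)\le2e^{-n/2}+(960e)^ne^{-\beta hn^2}\le3e^{-n/2}.
\end{equation}

\emph{Transmission within a step.} Suppose that a particle $a$ and a set $S$ of at least $2n$ particles rest at the same vertex in some step. We claim that there is $\zeta(n)\to0$ such that, given the trajectories and marks,
\begin{equation}\label{eq:twostep}
\P(\text{infection paths within the step lead from $a$ to every particle of $S$})\ge1-\zeta(n).
\end{equation}
Indeed, for some $c'=c'(\beta,\mu)>0$, the particle $a$ sends arrows to at least $c'|S|$ particles of $S$ in the first half of the step, except with probability exponentially small in $|S|$. Given this, each remaining particle misses the arrows from these in the second half with probability at most $e^{-\beta hc'|S|/2}$. Reversing time and the arrows gives the same bound for infection paths from every particle of $S$ to $a$.

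\emph{Messengers.} Let $v$ be the upper one of $u$ and $u'$. A \emph{messenger of index $j$} is a particle of class $v$ that
\begin{itemize}
\item rests at $u$ in step $j+1$,
\item in each of the next $r$ steps has no recovery mark and makes exactly one jump, towards $u'$,
\item rests at $u'$ in step $j':=j+r+2$, and
\item does not visit $v$ after step $j'$ if $u=v$, and does not visit $v$ before step $j+1$ if $u'=v$.
\end{itemize}
The last departure from $v$, respectively the first arrival at $v$, determines $j$. So a particle is a messenger for at most one index. Applying Lemma~\ref{lem:classes} to the past and to the future of the trajectory, the expected number of messengers of a given index is at least
\[
\rho\pi(u)\cdot e^{-(r+2)}h^r\cdot\frac1{\pi(u)(K+1)^{r-1}}\cdot\frac14\ \ge\ \rho\,(h/C_2)^r .
\]

Let $E_s(u,u')$ be the event that
\begin{itemize}
\item $A_j(u)$ and $A_j(u')$ hold for all $sQ\le j<(s+1)Q$,
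\item there is a messenger with index $j\in[sQ,sQ+L)$, and
\item for the one among them that sets off first, infection paths lead to it from every particle of $S_j(u)$ within step $j+1$, and from it to every particle of $S_{j'}(u')$ within step $j'$.
\end{itemize}
Since $j'<(s+1)Q$, on this event the property of being lit passes from $(u,sQ)$ to $(u,j)$, then to $(u',j')$, and then to $(u',(s+1)Q)$. By \eqref{eq:persistence} and \eqref{eq:twostep},
\[
\P(E_s(u,u')^c)\le6Qe^{-n/2}+\exp\big(-L\rho(h/C_2)^r\big)+2\zeta(n).
\]
If $N_0$ is large then $n$ is large and $L\ge e^{\rho k/500}$. By \eqref{eq:condition} and \eqref{eq:C0} we then have $L\rho(h/C_2)^r\ge e^{N_0}$, and also $r\le\rho k/500+\log\rho\le480n$, so that $Q\le2L$. Hence all three terms tend to zero as $N_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:survival}]
Let $v_0$ be the top hub and fix $N\ge1$. For a hub $v$ in generation $i\le N$ of the binary tree, call the edge $\{v^-,v\}$ \emph{good} if $E_i(v^-,v)$ and $E_{2N+1-i}(v,v^-)$ both hold. Let $F_N$ be the event that good edges connect $v_0$ to generation $N$. Following such a path down and up again shows that on $F_N$, if $(v_0,Q)$ is lit then so is $(v_0,(2N+1)Q)$.

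Each edge is good with probability at least $1-2\eta$. Since the classes are disjoint, its state is independent of the family of edges with which it shares no endpoint. By the theorem of Liggett, Schonmann and Stacey \cite{LSS}, such a field dominates Bernoulli percolation with a parameter that tends to one as $\eta\to0$. We can therefore fix $\eta$ such that $\P(F_N)\ge3/4$ for all $N$. Then infinitely many $F_N$ occur with probability at least $3/4$.

With positive probability, and independently of the events $F_N$, the additional particle reaches $v_0$ without recovering and rests there in step $Q$. Given this, \eqref{eq:twostep} shows that $(v_0,Q)$ is lit with probability at least $1-e^{-n/2}-\zeta(n)\ge3/4$. So with positive probability $v_0$ holds infected particles at arbitrarily large times.
\end{proof}

\subsection{Lower bound}
\begin{prop}\label{prop:extinction}
Let $b>0$. There is $c>0$, and for every $\beta>0$ there is $\mu_0$, such that for almost every $T$ the infection dies out whenever $\mu\ge\mu_0$ and $\rho\le c\log\mu$.
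\end{prop}

We compare the infection with an independent oriented percolation. This comparison works on a general graph $G$. A \emph{block decomposition} of $G$ is a partition of its vertices into finite sets $B$, together with weights $\delta_B\in(0,1/100]$, such that $\pi(B)\le1/\delta_B$ and the Hardy inequality
\begin{equation}\label{eq:hardy}
40\sum_B\delta_B\sum_{x\in B}\pi(x)f(x)^2\le\cE(f)
\end{equation}
holds for all finitely supported $f$. Two blocks are adjacent if an edge joins them, and $B_o$ denotes the block of the root.

A \emph{box} at level $n\ge0$ is a pair $(B,n)$. Given numbers $q_B\in(0,1)$, the \emph{box percolation} declares the boxes $(B,n)$ closed independently with probabilities $q_B$, and open otherwise. An \emph{open path} is a sequence of open boxes in which each move leads from $(B,n)$ either to $(B,n+1)$ or to $(B',n)$ with $B'$ adjacent to $B$. For a finite set $\Lambda\ni B_o$ of blocks, let $\theta_N(\Lambda)$ be the probability, given that $(B_o,0)$ is open, that an open path with blocks in $\Lambda$ leads from $(B_o,0)$ to level $N$.

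\begin{lemma}\label{lem:comparison}
For every $\beta>0$ there is $z_0\ge48$ such that the following holds for every block decomposition. Let $z:=\mu^{1/20}\ge z_0$ and $\rho\le z$, and set
\begin{equation}\label{eq:q}
q_B=\begin{cases}1-24/z&\text{if }\delta_B\ge1/z,\\ \frac12\delta_Be^{-20\rho\pi(B)}&\text{otherwise.}\end{cases}
\end{equation}
Then the probability that the Poisson system contains an infection path on $[0,N+2]$ which starts at $o$ and stays in the blocks of $\Lambda$ is at most $\theta_N(\Lambda)$.
\end{lemma}

When the blocks form a tree, a \emph{subtree} means a finite connected set of blocks containing $B_o$.

\begin{lemma}\label{lem:recursion}
Suppose that the blocks form a tree, and let $w_B=2(1-q_B)/q_B$. Then every subtree $\Lambda$ satisfies
\[
\theta_N(\Lambda)\le\frac1{(1-q_{B_o})(N+1)}\Big(1+\sum_{\cA\text{ subtree}}\ \prod_{B\in\cA}w_B\Big).
\]
\end{lemma}

\begin{lemma}\label{lem:blocks}
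Let $b>0$. There are constants $\lambda>0$ and $K_1\ge1$ such that almost every $T$ has a block decomposition with the following properties. The blocks form a tree, $\sum_{\cA\text{ subtree}}\lambda^{|\cA|}<\infty$, and all but finitely many subtrees $\cA$ satisfy
\[
\sum_{B\in\cA}\big(\pi(B)+\log(1/\delta_B)\big)\le K_1|\cA| .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:extinction}]
Take the decomposition from Lemma~\ref{lem:blocks} and let $c=1/(800K_1)$. If $\rho\le c\log\mu$, then $\rho\le z$ and $e^{20\rho K_1}\le z^{1/2}$. In the first case of \eqref{eq:q} we have $w_B\le96/z$. In the second we have $w_B\le4e^{20\rho\pi(B)}/\delta_B$ and $z\delta_B<1$. So in both cases
\[
w_B\le100\,z^{-1}\delta_B^{-2}e^{20\rho\pi(B)} .
\]
For all but finitely many subtrees it follows that
\[
\prod_{B\in\cA}w_B\le\big(100\,e^{2K_1}z^{-1/2}\big)^{|\cA|}\le\lambda^{|\cA|},
\]
provided that $\mu$ is large. Thus the sum in Lemma~\ref{lem:recursion} is finite, and $\theta_N(\Lambda)\to0$ as $N\to\infty$, uniformly over subtrees $\Lambda$. An infection path on $[0,N+2]$ visits finitely many vertices. Letting $\Lambda$ exhaust the blocks in Lemma~\ref{lem:comparison}, and then $N\to\infty$, shows that the infection paths starting at $o$ almost surely have bounded duration.
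\end{proof}

It remains to prove the three lemmas. Lemma~\ref{lem:comparison} rests on the following observation: if we reveal a Poisson count only after adding geometric noise, then we raise the conditional intensity by at most a constant factor. The idea of using extra randomness to control conditional laws appears in \cite{LSS}. For $z>1$, let $\Geo(z)$ be the law with weights $(1-1/z)z^{-g}$, $g\ge0$. Its mean is $1/(z-1)$.

\begin{lemma}\label{lem:domination}
Let $\cN$ be a Poisson process with $\sigma$-finite intensity $\chi$. Let $H_1,\dots,H_m$ be sets of finite measure and $z_1,\dots,z_m>1$. Suppose that
\[
\int_{H_i}\prod_{j<i}z_j^{\1_{H_j}}\,d\chi\le\lambda_i\qquad\text{for all }i .
\]
Then $(\cN(H_i))_{i\le m}$ is stochastically dominated by $(\Poi(\lambda_i)+\Geo(z_i))_{i\le m}$, where all $2m$ variables are independent.
\end{lemma}

\begin{proof}
Let $Y_i=\cN(H_i)+G_i$, where the $G_i\sim\Geo(z_i)$ are independent of each other and of $\cN$. Given $Y_j=y_j$ for all $j<i$, the law of $\cN$ has a density proportional to
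\[
\prod_{j<i}z_j^{\cN(H_j)}\,\1\{\cN(H_j)\le y_j\}.
\]
It is therefore the law of a Poisson process with intensity $\prod_{j<i}z_j^{\1_{H_j}}\chi$, conditioned on a decreasing event. By the Harris inequality for Poisson processes \cite[Theorem 20.4]{LP}, increasing and decreasing events are negatively correlated. So the conditional law of $\cN(H_i)$ is dominated by $\Poi(\lambda_i)$, and that of $Y_i$ by $\Poi(\lambda_i)+\Geo(z_i)$. Coupling the variables one at a time and using $\cN(H_i)\le Y_i$ proves the claim.
\end{proof}

A trajectory visits infinitely many blocks, so the factors $z_j$ could accumulate without bound. We avoid this by revealing the blocks in a suitable order. For a finite set $\Lambda$ of blocks, let $\delta_\Lambda(x)=\delta_B$ if $x\in B\in\Lambda$, and $\delta_\Lambda(x)=0$ otherwise. With $(X_j)$ the discrete-time simple random walk started at $x$, set
\[
u_\Lambda(x)=\E\exp\Big(20\sum_{j\ge0}\delta_\Lambda(X_j)\Big).
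\]

\begin{lemma}\label{lem:order}
Every finite set $\Lambda$ of blocks can be listed as $B_1,\dots,B_m$ such that, with $\Lambda_i=\{B_1,\dots,B_i\}$,
\[
\sum_{x\in B_i}\pi(x)u_{\Lambda_i}(x)^2\le4\pi(B_i)\qquad\text{for all }i .
\]
\end{lemma}

\begin{proof}
It suffices to find $B_m$, since we can then remove it and repeat. We use an $L^2$ version of the expansion in Khas'minskii's lemma. Let $V=1-e^{-20\delta_\Lambda}\le20\delta_\Lambda$ and $\|f\|^2=\sum_x\pi(x)V(x)f(x)^2$. By \eqref{eq:hardy} we have $\|f\|^2\le\cE(f)/2$ for finitely supported $f$.

Let $\Gamma_F$ be the Green operator of the walk killed on leaving a finite vertex set $F$, with time $0$ included. For $\psi=\Gamma_F(Vf)$ we have $\cE(\psi)=\sum_x\pi(x)V(x)f(x)\psi(x)\le\|f\|\|\psi\|$, and hence $\|\psi\|\le\|f\|/2$. Expanding $\prod_j(1-V(X_j))^{-1}$ shows that $u_\Lambda$ is the increasing limit of $\sum_{l\ge0}(\Gamma_FV)^l1$ as $F$ exhausts the graph. Thus $\|u_\Lambda\|^2\le4\|1\|^2$. Since $V$ is a positive constant on each block of $\Lambda$ and vanishes elsewhere, some block of $\Lambda$ satisfies the required inequality.
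\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comparison}]
We use the construction with clocks from Section~\ref{sec:graphical}. In this proof let
\[
M=\lceil z^3\rceil,\qquad h=z^{-17},\qquad\varepsilon=z^{-13}.
\]
A time $s$ is \emph{bad} for a particle if, during $[s,s+h]$, it has no recovery mark or one of its first $M$ clocks rings. Given the trajectory, this has probability at most $e^{-\mu h}+\beta Mh\le\varepsilon$ if $z_0$ is large. A \emph{visit} is a maximal time interval that a trajectory spends at one vertex, and it is \emph{short} if its length is at most $h$. A block $B$ is \emph{small} if $\delta_B\ge1/z$.

For $B\in\Lambda$ and $0\le n\le N$ we define two sets of marked trajectories.
\begin{itemize}
\item $H(B,n)$ consists of those that are in $B$ at some time in $[n-1,n+2]$.
\item For small $B$, the set $R(B,n)$ consists of those that
\begin{itemize}
\item begin a visit to a vertex of $B$ at a time $s\in[n-1,n+1]$, where the visit is short or $s$ is bad, or
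\item are in $B$ at time $n-1$, where $n-1$ is bad.
\end{itemize}
For other blocks we set $R(B,n)=\emptyset$.
\end{itemize}
Call $(B,n)$ \emph{blocked} if $H(B,n)$ contains no particle, or if $B$ is small, $H(B,n)$ contains at most $M$ particles and $R(B,n)$ contains none.

\emph{Step 1: infection paths avoid blocked boxes.} Consider an infection path on $[0,N+2]$ that starts at $o$. Suppose that it is located at $x\in B$ at a time $t\in[n,n+1]$, where $(B,n)\ne(B_o,0)$ is blocked. Then the second alternative in the definition holds. In particular, every arrow at $x$ during $[n-1,n+2]$ comes from one of the first $M$ clocks of its sender.

If the location of the path jumps during $[\max(n-1,0),t]$, let $s$ be the last such time. The current particle then begins a visit to $x$ at time $s$. This visit is not short and $s$ is not bad. So during $[s,s+h]$ the particle stays at $x$, sends no arrow and has a recovery mark. This is impossible, as $s+h<N+2$. If there is no such jump, then $n\ge1$ and the path is located at $x$ throughout $[n-1,t]$. Since $n-1$ is not bad for its particle at that time, the path meets a recovery mark during $[n-1,n-1+h]$, which is again impossible.

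So an infection path as in the lemma yields a path of boxes from $(B_o,0)$ to level $N$ in which no box other than $(B_o,0)$ is blocked. It remains to show that the unblocked boxes are dominated by the open boxes of the box percolation.

\emph{Step 2: the tilted intensities.} List $\Lambda$ as in Lemma~\ref{lem:order}. List the sets $H(B,n)$, and for small $B$ the sets $R(B,n)$, block by block in this order. We apply Lemma~\ref{lem:domination} with the parameter $e^{\delta_B}$ for $H(B,n)$ and the parameter $z$ for $R(B,n)$. For a set that belongs to $B_i$, the product in that lemma is at most
\[
\Phi=\prod_{B\in\Lambda_i}\prod_{n=0}^Ne^{\delta_B\1_{H(B,n)}}z^{\1_{R(B,n)}} .
\]
We claim that
\begin{equation}\label{eq:tilt}
\int_{H(B_i,n)}\Phi^2\,d\nu\le20\pi(B_i).
\end{equation}

Among the visits to small blocks of $\Lambda_i$, let $U_0$ count the short ones, and let $U_1$ count the others that begin at a bad time. Let $U_2$ count the bad integer times spent in small blocks of $\Lambda_i$. A visit of length $\ell$ meets at most $\ell+4$ of the intervals $[n-1,n+2]$, and it begins in at most three of the intervals $[n-1,n+1]$. Therefore
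\[
\Phi^2\le z^{6U_0+6U_1+2U_2}\prod e^{2\delta_B(\ell+4)},
\]
where the product runs over the visits to blocks of $\Lambda_i$, and $B$ and $\ell$ are the block and the length of the visit.

Given the trajectory, each of $U_1$ and $U_2$ is a sum of independent indicators of probability at most $\varepsilon$, because the time intervals involved in each sum are disjoint. A visit of length $\ell$ contributes at most $\ell+2$ indicators in total. Since $\varepsilon z^{12}=1/z\le\delta_B$ for small $B$, the Cauchy--Schwarz inequality bounds the conditional expectation of $z^{6U_1+2U_2}$ by $\prod e^{\delta_B(\ell+2)}$. So the conditional expectation of $\Phi^2$ is at most $\prod\varphi_B(\ell)$, where
\[
\varphi_B(\ell)=e^{3\delta_B(\ell+4)}\big(1+z^6\1\{\ell\le h,\ B\text{ small}\}\big).
\]
Let $\ell$ be a standard exponential variable and write $\delta=\delta_B\le1/100$. Using $z^6h\le\delta$ for small $B$, we get
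\begin{align*}
\E\varphi_B(\ell)&\le e^{12\delta}\Big(\frac1{1-3\delta}+2\delta\Big)\le e^{20\delta},\\
\E[(\ell+3)\varphi_B(\ell)]&\le e^{12\delta}\Big(\frac1{(1-3\delta)^2}+\frac3{1-3\delta}+8\delta\Big)\le5 .
\end{align*}

Now bound the indicator of $H(B_i,n)$ by the number of visits to $B_i$ that meet $[n-1,n+2]$. Under $\nu$, visits to $x$ begin at rate $\pi(x)$. Seen from such a visit, the forward and backward jump chains are independent simple random walks from $x$, and all visit lengths are independent standard exponentials. A visit of length $\ell$ meets the interval for a set of starting times of Lebesgue measure $\ell+3$. Hence the left-hand side of \eqref{eq:tilt} is at most $5\sum_{x\in B_i}\pi(x)u_{\Lambda_i}(x)^2$, and Lemma~\ref{lem:order} gives \eqref{eq:tilt}.

Since $\Phi\ge1$, the bound \eqref{eq:tilt} also holds with $\Phi$ in place of $\Phi^2$. Moreover $R(B_i,n)\subset H(B_i,n)$ and $\nu(R(B_i,n))\le(2h+3\varepsilon)\pi(B_i)\le5\varepsilon\pi(B_i)$. So the Cauchy--Schwarz inequality gives
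\[
\int_{R(B_i,n)}\Phi\,d\nu\le10\sqrt\varepsilon\,\pi(B_i).
\]

\emph{Step 3: domination.} By Lemma~\ref{lem:domination}, the numbers of particles in the sets $H(B,n)$ and $R(B,n)$ are jointly dominated by independent variables
\[
Y(B,n)\sim\Poi(20\rho\pi(B))+\Geo(e^{\delta_B}),\qquad Y'(B,n)\sim\Poi(10\sqrt\varepsilon\rho\pi(B))+\Geo(z).
\]
Every block satisfies $\P(Y(B,n)=0)=(1-e^{-\delta_B})e^{-20\rho\pi(B)}\ge\frac12\delta_Be^{-20\rho\pi(B)}$. A small block has $\pi(B)\le1/\delta_B\le z$, so Markov's inequality gives
\[
\P\big(Y(B,n)>M\text{ or }Y'(B,n)\ge1\big)\le\frac{20z^2+z}{z^3}+10z^{-9/2}+\frac1{z-1}\le\frac{24}z .
\]
Being blocked is a decreasing function of the particle numbers. Hence the set of blocked boxes dominates the set of closed boxes of the box percolation with parameters \eqref{eq:q}.
\end{proof}

The box percolation regenerates in time. This allows us to use a discrete-time form of the recursion of Bhamidi, Nam, Nguyen and Sly \cite[Section 3.1]{BNNS}.

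\begin{proof}[Proof of Lemma~\ref{lem:recursion}]
We discard the blocks outside $\Lambda$. Call $n\ge0$ \emph{clear for $B$} if no open path that uses only $B$ and its descendants leads from a box $(B,s)$ with $0\le s\le n$ to level $n$. Together with $-1$, the clear times form a renewal process. Its increment $\tau_B$ equals $1$ with positive probability and has a finite mean $m_B$, because a level at which all boxes are closed is clear. By the renewal theorem, the probability that $n$ is clear tends to $1/m_B$.

Let $\sigma_1<\sigma_2<\cdots$ be the times $n\ge0$ that are clear for all children of $B$. The renewal processes of the children are independent. So these times, together with $-1$, form a renewal process with mean increment $m'=\prod_{B'}m_{B'}$, where the product runs over the children of $B$. This process is independent of the boxes of $B$.

If $(B,\sigma_j)$ is closed, then $\sigma_j$ is clear for $B$. Indeed, an open path to that level would end in a strict descendant of $B$, and its part after the last box of $B$ would show that $\sigma_j$ is not clear for one of the children. Let $J$ be the first $j\ge2$ for which $(B,\sigma_j)$ is closed. Then $J$ is independent of the sequence $(\sigma_j)$ and of the box $(B,0)$, and $\E J=1+1/q_B\le2/q_B$. We have $\tau_B=1$ if $(B,0)$ is closed, and $\tau_B\le\sigma_J+1$ in any case. Hence
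\[
m_B\le q_B+(1-q_B)\,\E J\cdot m'\le1+w_B\prod_{B'}m_{B'} .
\]
Induction from the leaves of $\Lambda$ gives $m_{B_o}\le1+\sum_{\cA}\prod_{B\in\cA}w_B$. An open path from $(B_o,0)$ to level $N$ forces $\tau_{B_o}>N+1$. The claim follows from Markov's inequality, after dividing by the probability that $(B_o,0)$ is open.
\end{proof}

Finally we construct the blocks of $T$. Long unbranched paths and finite branches trap the random walk, so we absorb them into the blocks.

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
\emph{The blocks.} Call a vertex \emph{prolific} if it has infinitely many descendants. For each vertex with at least two prolific children, delete the edges to these children. The blocks are the remaining components. Each consists of a path of prolific vertices and the finite trees attached to it. The blocks form a tree in which every block has at least two children. Let
\[
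W_B=\sum_{x\in B}(1+\text{number of children of }x\text{ in }T),\qquad W(\cA)=\sum_{B\in\cA}W_B .
\]
Then $W_B$ bounds $\pi(B)$, $|B|$ and the number of children of $B$. Given a block and its number of children, the subtrees of $T$ that start in these children are independent copies of $T$.

We use the standard description of $T$ as a two-type branching process \cite[Section 5.7]{LyP}. The prolific vertices form a Galton--Watson tree without leaves and with offspring mean $\E D>1$. The total offspring law of a prolific vertex has a bounded density with respect to $(p_k)$. If the extinction probability $q$ is positive, the other children start independent subcritical Galton--Watson trees with offspring law $(p_kq^{k-1})$.

As $b>0$, the total size of such a subcritical tree has an exponential moment. So does the contribution $\xi$ to $W_B$ of one prolific vertex together with its finite trees. Writing $W=W_{B_o}$, we obtain for small $t\in(0,1)$ that
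\[
\E e^{2tW}\le\E[e^{2t\xi}]\sum_{j\ge0}\E\big[e^{2t\xi};\text{ exactly one prolific child}\big]^j<\infty .
\]

\emph{A linear bound.} Set $\lambda=t/\E e^{2tW}<1$. Let $Z_j$ be the sum of $\lambda^{|\cA|}e^{tW(\cA)}$ over the subtrees of depth less than $j$, so that $Z_0=0$. If $\E Z_j\le t$, then decomposing at the root block gives
\[
\E Z_{j+1}\le\lambda\,\E\big[e^{tW}(1+t)^W\big]\le t .
\]
Hence $\sum_\cA\lambda^{|\cA|}e^{tW(\cA)}<\infty$ almost surely. In particular $\sum_\cA\lambda^{|\cA|}<\infty$, and with $K_2=t^{-1}\log(1/\lambda)$,
\begin{equation}\label{eq:linear}
W(\cA)\le K_2|\cA|\qquad\text{for all but finitely many subtrees }\cA .
\end{equation}

\emph{The Hardy inequality.} Let $d$ denote the distance in the tree of blocks, and define
\[
\alpha_B=\min_{B'}\frac{(7/6)^{d(B,B')}}{W_{B'}},\qquad\delta_B=\frac{\alpha_B}{1000\,W_B},
\]
where $B'$ runs over $B$ and its descendants. The minimum is attained, since by \eqref{eq:linear} the weights grow at most linearly with the depth. We have $\alpha_B\le1/W_B$, and $\alpha_B\le\frac76\alpha_{B'}$ for every child $B'$. Also $\delta_B\le1/100$ and $\pi(B)\le1/\delta_B$.

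Let $f$ be finitely supported and $f_B=\max_{x\in B}|f(x)|$. Let $\cE_B$ be the part of $\cE(f)$ that comes from edges whose upper endpoint lies in $B$. Every vertex of $B$ is joined to any child $B'$ by a path of at most $W_B$ such edges. So $f_B\le f_{B'}+(W_B\cE_B)^{1/2}$, which implies $f_B^2\le\frac32f_{B'}^2+3W_B\cE_B$. Averaging over two children $B'$ and $B''$ gives
\[
\alpha_Bf_B^2\le\tfrac78\big(\alpha_{B'}f_{B'}^2+\alpha_{B''}f_{B''}^2\big)+3\cE_B .
\]
Summing over $B$ yields $\sum_B\alpha_Bf_B^2\le24\cE(f)$. As $\sum_{x\in B}\pi(x)f(x)^2\le W_Bf_B^2$, this proves \eqref{eq:hardy}.

\emph{The size of the weights.} Let $\gamma=\log(7/6)$ and let $B^*$ attain the minimum in the definition of $\alpha_B$. Then
\[
0\le\log(1/\alpha_B)=\log W_{B^*}-\gamma\,d(B,B^*),
\]
so $d(B,B^*)\le\gamma^{-1}\log W_{B^*}$. Given a subtree $\cA$, let $\cS=\{B^*:B\in\cA\}$ and let $\cA'$ be the smallest subtree containing $\cA\cup\cS$. Choose $C'$ such that $\gamma^{-1}\log y\le C'+y/(2K_2)$ for all $y\ge1$. If $|\cA|$ is large, then \eqref{eq:linear} applies to $\cA'$ and
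\[
|\cA'|\le|\cA|+\sum_{B'\in\cS}\gamma^{-1}\log W_{B'}\le(1+C')|\cA|+\tfrac12|\cA'| .
\]
Thus $|\cA'|\le2(1+C')|\cA|$. A block $B'\in\cS$ equals $B^*$ for at most $1+\gamma^{-1}\log W_{B'}$ blocks $B$. So for an absolute constant $C''$,
\[
\sum_{B\in\cA}\log\frac1{\alpha_B}\le\sum_{B'\in\cS}\big(1+\gamma^{-1}\log W_{B'}\big)\log W_{B'}\le C''W(\cA')\le2C''K_2(1+C')|\cA| .
\]
Since $\pi(B)+\log(1/\delta_B)\le2W_B+\log1000+\log(1/\alpha_B)$, the lemma follows from this and \eqref{eq:linear}.
\end{proof}

\section{Extinction on nonamenable graphs}\label{sec:nonamenable}
Lemma~\ref{lem:comparison} does not use the tree structure, and it gives an extinction phase on other graphs of exponential growth as well. A graph of bounded degree is \emph{nonamenable} if there is $\kappa>0$ such that $\cE(f)\ge\kappa\sum_x\pi(x)f(x)^2$ for all finitely supported $f$. This is equivalent to having a positive Cheeger constant \cite[Chapter 6]{LyP}. No symmetry is assumed.

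\begin{theorem}\label{thm:nonamenable}
Let $G$ be a connected nonamenable graph of bounded degree, and let $\beta>0$. Then $\rho_c(\beta,\mu)\ge\mu^{1/20}$ for all sufficiently large $\mu$. In particular, at every density the infection dies out if the recovery rate is large enough.
\end{theorem}

\begin{proof}
Let $\Delta$ be the maximal degree. The single vertices form a block decomposition with the constant weight $\delta=\min\{\kappa/40,1/100,1/\Delta\}$. Let $\rho\le z=\mu^{1/20}$. For large $\mu$ we have $\delta\ge1/z$, so every box in Lemma~\ref{lem:comparison} is open with probability $24/z$. If an open path leads from $(B_o,0)$ to level $N$, then there is a self-avoiding open path with $N$ moves starting at $(B_o,0)$. Each move can be chosen in at most $\Delta+1$ ways. Hence $\theta_N(\Lambda)\le(24(\Delta+1)/z)^N$ for every $\Lambda$. For large $\mu$ this tends to zero as $N\to\infty$, and Lemma~\ref{lem:comparison} shows that the infection dies out.
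\end{proof}

\end{document}
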